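\documentclass[11pt]{article}
\usepackage[sc]{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\covers}{\triangleright}

\title{Monochromatic Domination in Tournaments:\\ The Erd\H{o}s--Sands--Sauer--Woodrow Function Grows Like $2^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

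\begin{abstract}
Given a tournament whose arcs are colored with $k$ colors, we look for a small set of vertices from which every vertex can be reached along a monochromatic path. Erd\H{o}s and Sands, Sauer, and Woodrow asked in 1982 whether a number $f(k)$ of vertices that depends on $k$ alone is always enough. Bousquet, Lochet, and Thomass\'e proved that it is, with $f(k)=O(k^{k+2}\log k)$.

We determine $f(k)$ up to a factor of $O(\log^2 k)$, by showing that $2^{k-2}\le f(k)\le O(2^k\log^2k)$. Hence $f(k)^{1/k}$ tends to $2$. The upper bound uses a two-sample argument resembling the one that Kavitha and Vaish used to find semi-popular matchings. The lower bound holds even when each color class is transitive.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Choosing a few good alternatives on the basis of pairwise comparisons is a basic task in combinatorics and social choice. When the comparisons form an arbitrary tournament, no bounded number of alternatives can be guaranteed to beat all the others~\cite{E63}. Comparisons often have more structure, though. They may come from $k$ agents, each of whom is consistent but can compare only some of the pairs. We call these agents \emph{colors}.

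\begin{definition}[\textbf{Complete profile}]
A \emph{$k$-profile} on a finite nonempty set $V$ is a list $\succeq_1,\dots,\succeq_k$ of reflexive and transitive relations on $V$. We say that $y$ \emph{beats} $x$, and write $y\to x$, if $y\succeq_i x$ for some color $i\in[k]$. The profile is \emph{complete} if for all $x,y\in V$ we have $x\to y$ or $y\to x$.
\end{definition}

Under this convention every vertex beats itself, and two vertices may beat each other. A classical theorem of Sands, Sauer, and Woodrow~\cite{SSW82} implies that every complete $2$-profile has a vertex that beats all vertices. Their theorem also generalizes the existence of stable marriages~\cite{F03}. With three colors such a vertex need not exist (Fig.~\ref{fig:intro}).

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,fill=black,inner sep=1.6pt}]
\node[v,label=left:$a$] (a) at (0,0) {};
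\node[v,label=right:$b$] (b) at (2.4,0) {};
\node[v,label=above:$c$] (c) at (1.2,1.5) {};
\draw[->] (a) -- node[below] {\small $1$} (b);
\draw[->] (b) -- node[above right] {\small $1$} (c);
\draw[->] (c) -- node[above left] {\small $2$} (a);
\node at (1.2,-0.9) {\small (a)};
\begin{scope}[xshift=5.5cm]
\node[v,label=left:$a$] (d) at (0,0) {};
\node[v,label=right:$b$] (e) at (2.4,0) {};
\node[v,label=above:$c$] (g) at (1.2,1.5) {};
\draw[->] (d) -- node[below] {\small $1$} (e);
\draw[->] (e) -- node[above right] {\small $2$} (g);
\draw[->] (g) -- node[above left] {\small $3$} (d);
\node at (1.2,-0.9) {\small (b)};
\end{scope}
\end{tikzpicture}
\caption{\small Arcs are labeled by their colors, and $\succeq_i$ is reachability in color $i$. (a)~The vertex $a$ beats all three vertices. (b)~No vertex does.}
\label{fig:intro}
\end{figure}

\subsection{Dominating Sets of Bounded Size}

Since a single winner can fail to exist, it is natural to allow several.

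\begin{definition}[\textbf{Dominating set}]
A set $D\subseteq V$ is \emph{dominating} if every vertex of $V$ is beaten by some vertex of $D$. We write $f(k)$ for the least number such that every complete $k$-profile has a dominating set of size at most $f(k)$.
\end{definition}

The same function can be defined through tournaments with $k$-colored arcs, where every vertex must be reachable from $D$ along a monochromatic path. Indeed, reachability in the $k$ colors of such a tournament is a complete $k$-profile. Conversely, given a complete profile, keep one arc and one of its colors for each pair of vertices. A monochromatic path from $y$ to $x$ in the resulting tournament then implies $y\to x$.

Whether $f(k)$ is finite was asked in~\cite{SSW82}, where the question is also attributed to Erd\H{o}s. It stayed open, even for $k=3$, until Bousquet, Lochet, and Thomass\'e~\cite{BLT19} proved that $f(k)=O(k^{k+2}\log k)$. This is the best upper bound that we know of, and it is superexponential. We address the quantitative question that remains.

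\begin{quote}
\emph{How fast does $f(k)$ grow? Is it singly exponential, and if so, with what base?}
\end{quote}

Our main result is a singly exponential upper bound.

\begin{restatable}[\textbf{Small dominating sets}]{theorem}{Upper}
\label{thm:upper}
For $k\ge 2$, every complete $k$-profile has a dominating set of size $O(2^k\log^2k)$.
\end{restatable}

\paragraph{Transitive colorings.}
A tournament is \emph{$k$-transitive} if its arcs can be colored with $k$ colors so that each color class is transitive. Such a coloring is a complete $k$-profile, and its dominating sets are the ordinary dominating sets of the tournament. P\'alv\"olgyi and Gy\'arf\'as~\cite{PG14} studied the largest domination number $p(k)$ of a $k$-transitive tournament. Clearly $p(k)\le f(k)$. Our second result shows that Theorem~\ref{thm:upper} is nearly tight already in this special case.

\begin{restatable}[\textbf{Large dominating sets}]{theorem}{Lower}
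\label{thm:lower}
For every $k\ge2$, there is a $k$-transitive tournament whose smallest dominating set has size $2^{k-2}$.
\end{restatable}

Together, the two theorems give
\[
2^{k-2}\ \le\ p(k)\ \le\ f(k)\ \le\ O(2^k\log^2k).
\]
So both functions equal $2^{k+O(\log\log k)}$, and the base asked for above is exactly $2$.

\paragraph{Background and related work.}
Besides $f(2)=1$, it was shown in~\cite{SSW82} that $f(3)\ge3$. An exponential lower bound can be obtained from a random multipartite tournament whose parts are indexed by an antichain of color sets. This gives $p(k)=\Omega(2^k/\sqrt k)$. We regard that construction as known and are not aware of a stronger one; see~\cite{PG14} for more on $p(k)$.

Domination has also been studied when the arcs come from a majority vote among $2k-1$ linear orders. Alon et al.~\cite{ABKKW06} proved an $O(k\log k)$ bound in that setting, and Ai and Yi~\cite{AY26} recently showed that it is tight. Approximately dominating sets in elections are treated in~\cite{BCT25,CRW25}. The proofs of these upper bounds use the fact that the voters' orders are linear, so they do not apply to our profiles.

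\subsection{Our Techniques}

Kavitha and Vaish~\cite{KV23} call a matching \emph{semi-popular} if it is undefeated by at least half of all matchings. To find an almost semi-popular matching, they draw two samples from the same distribution and let the samples play each other. By averaging, some member of one sample does well against half of the other sample, and Hoeffding's inequality carries this over to the whole population. Our proof has a similar step at the level of sets of vertices. Of any two sets, one carries a distribution that beats each member of the other with probability at least $1/2$ (Proposition~\ref{prop:covers}). So of two exchangeable random sets, the first does this to the second at least half of the time (Lemma~\ref{lem:two}).

From~\cite{BLT19} we take the following way of exploiting transitivity. Suppose that a distribution $w$ often beats $x$ in color $i$, and that a random sample beats almost all of $w$ in color $i$. Then the sample beats $x$. The proof in~\cite{BLT19} arranges this by partitioning the vertices recursively, with one part for each \emph{sequence} of colors.

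Our first step is to keep one class for each \emph{set} of colors. This alone leads to a bound of $2^k$ times a polynomial in $k$. The polynomial arises because the arcs entering a vertex may be spread over many colors, and then its class needs a large sample. However, a vertex whose arcs are spread over $s$ colors has $2^s$ sets of colors to choose from, so such vertices can be gathered into few groups. The two-sample argument then shows that large samples for a small fraction of the classes serve all of these groups. The details are in Section~\ref{sec:upper}.

For the lower bound, we color the forward arcs between $2^{k-2}$ ordered blocks by the classical subset coloring of~\cite{HE72}, which has no monochromatic path of length two. We then reverse a sparse set of arcs so that no block can be dominated by a small set from outside. A single extra color accommodates all the reversed arcs. This is done in Section~\ref{sec:lower}. The proofs of two routine lemmas, marked with $\star$, appear in the appendix.

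\section{Computing a Small Dominating Set}
\label{sec:upper}

Fix a complete $k$-profile on $V$. Adding the equality relation as a further color changes no dominating set, so we may assume that $k$ is larger than a suitable absolute constant. We set
\[
L=\lceil 6\ln k\rceil,\qquad s=\lceil 6\log_2k\rceil,\qquad N_i(x)=\{y\in V: y\succeq_i x\}.
\]
In particular $s\le k$ and $e^{-L}\le k^{-6}$.

A distribution $w$ on $V$ \emph{covers} a vertex $x$ if $w(\{y:y\to x\})\ge1/2$. For $A,B\subseteq V$, we write $A\covers B$ if $B$ is empty or some distribution supported on $A$ covers every vertex of $B$.

\begin{proposition}
\label{prop:covers}
For all $A,B\subseteq V$, we have $A\covers B$ or $B\covers A$.
\end{proposition}
\begin{proof}
We may assume that both sets are nonempty. Consider the zero-sum game in which one player picks $y\in A$, the other picks $x\in B$, and the first player gets $1$ if $y\to x$ and $0$ otherwise. If the value is at least $1/2$, then $A\covers B$. If not, the minimax theorem gives a distribution $\sigma$ on $B$ with $\sigma(\{x:y\to x\})<1/2$ for every $y\in A$. By completeness, $\sigma(\{x:x\to y\})>1/2$ for every $y\in A$. Hence $B\covers A$.
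\end{proof}

Taking $A=B$ gives the well-known optimal strategy of a tournament game~\cite{FR95,LLL93}. By the minimax theorem, its existence is equivalent to the existence of a semi-popular vertex under every weighting of the vertices.

\begin{corollary}
\label{cor:lottery}
Every nonempty $A\subseteq V$ carries a distribution that covers all vertices of $A$.
\end{corollary}

\paragraph{Plans.}
Our algorithm first writes down a plan, and only then draws the dominating set. A \emph{plan} consists of two finite lists.
\begin{itemize}
\item A list of \emph{sources} $(w_j,n_j)$, where $w_j$ is a distribution on $V$ and $n_j$ is a positive integer, called the \emph{size} of the source. A color $i$ is \emph{secured} at a vertex $y$ if $n_j\cdot w_j(N_i(y))\ge L$ for some source $j$.
\item A list of \emph{tests} $(w,P)$, where $w$ is a distribution on $V$ and $P\subseteq[k]$. The test is \emph{sound} if every color of $P$ is secured at every vertex in the support of $w$. It \emph{catches} a vertex $x$ if $w\big(\bigcup_{i\in P}N_i(x)\big)\ge1/4$.
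\end{itemize}
The next lemma turns a plan into a dominating set. Its proof takes a union bound over the tests only, which is why $|V|$ does not appear.

\begin{lemma}
\label{lem:round}
Suppose that a plan has at most $2^{k+1}$ tests, all of them sound, and that every vertex is caught by some test. Suppose also that every source has size at most $8kL$. Then there is a dominating set of size at most $\sum_j n_j+2^k$.
\end{lemma}
\begin{proof}
Whenever a color $i$ is secured at a vertex $y$, fix a source $j(y,i)$ that secures it. For a test $t=(w,P)$, a source $j$, and a set $Z\subseteq V$, define
\begin{align*}
a_{tj}&=\sum_y w(y)\,\big|\{i\in P: j(y,i)=j\}\big|,\\
g_{tj}(Z)&=\sum_y w(y)\,\big|\{i\in P: j(y,i)=j\text{ and }Z\cap N_i(y)=\emptyset\}\big|,
\end{align*}
where $y$ ranges over the support of $w$. Then $0\le g_{tj}(Z)\le a_{tj}$, and $g_{tj}(Z)$ does not increase when $Z$ grows. By soundness, $\sum_j a_{tj}=|P|\le k$.

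We claim that a set $D$ is dominating if
\begin{equation}
\label{eq:goal}
\sum_j g_{tj}(D)<\frac14\qquad\text{for every test }t.
\end{equation}
Indeed, let $x$ be caught by $t=(w,P)$. By~\eqref{eq:goal}, the vertices $y$ for which $D$ misses $N_i(y)$ for some $i\in P$ have total weight less than $1/4$ under $w$. So some vertex $y\in\bigcup_{i\in P}N_i(x)$ is not among them. Choose $i\in P$ with $y\succeq_i x$, and choose $z\in D\cap N_i(y)$. Transitivity gives $z\succeq_i x$, which proves the claim.

Independently for each source $j$, let $Z_j$ consist of $n_j$ independent draws from $w_j$. If $j=j(y,i)$, then $Z_j$ misses $N_i(y)$ with probability $(1-w_j(N_i(y)))^{n_j}\le e^{-L}$. Hence
\begin{equation}
\label{eq:mean}
\E[g_{tj}(Z_j)]\le e^{-L}a_{tj}.
\end{equation}
Call $j$ \emph{light} for $t$ if $a_{tj}<1/(256k^2)$, and \emph{heavy} for $t$ otherwise.

\smallskip
\noindent\emph{Light sources.}
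Fix $t$. The variables $g_{tj}(Z_j)$, for $j$ light, are independent and lie in $[0,a_{tj}]$. Their sum has mean at most $ke^{-L}\le1/16$, and $\sum_{j\text{ light}}a_{tj}^2\le 1/(256k)$. By Hoeffding's inequality~\cite{H63},
\[
\Pr\Big[\sum_{j\text{ light}}g_{tj}(Z_j)\ge\frac18\Big]\le\exp\big(-2\cdot16^{-2}\cdot256k\big)=e^{-2k}.
\]
So the probability that this happens for some test is at most $2^{k+1}e^{-2k}<1/4$.

\smallskip
\noindent\emph{Heavy sources.}
Each test has at most $256k^3$ heavy sources. Call a pair $(t,j)$ \emph{unlucky} if $j$ is heavy for $t$ and $g_{tj}(Z_j)>a_{tj}/(8k)$. By~\eqref{eq:mean} and Markov's inequality, a given pair is unlucky with probability at most $8ke^{-L}$. Also by~\eqref{eq:mean}, there exists a set $Z_{tj}$ of at most $n_j$ vertices with $g_{tj}(Z_{tj})\le e^{-L}a_{tj}\le a_{tj}/(8k)$. The expected total size of the sets $Z_{tj}$, over all unlucky pairs, is at most
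\[
2^{k+1}\cdot256k^3\cdot8ke^{-L}\cdot8kL\ \le\ 2^{k+15}\,L/k\ \le\ 2^{k-1},
\]
since $k$ is large. So this total exceeds $2^k$ with probability at most $1/2$.

\smallskip
Fix an outcome in which neither bad event occurs. Let $D$ be the union of all sets $Z_j$ and of the sets $Z_{tj}$ for unlucky pairs. Then $|D|\le\sum_jn_j+2^k$. For each test $t$, the light sources contribute less than $1/8$ to the sum in~\eqref{eq:goal}, and the heavy sources contribute at most $\sum_j a_{tj}/(8k)\le1/8$. Thus $D$ is dominating.
\end{proof}

\paragraph{Playing two samples against each other.}
In the next lemma, every vertex has an origin and a group. We wish to cover each vertex by a distribution on its own group. Each origin that appears in the support of such a distribution will cost us a large source, so we want to use few origins as well as few distributions.

\begin{lemma}
\label{lem:two}
Let $X\subseteq V$, and suppose that each $x\in X$ has an origin $o(x)\in\cO$ and a group $P(x)\in\cP$, where $\cO$ and $\cP$ are finite nonempty sets. Let $R$ and $\tau$ be positive integers with $(3/4)^\tau|\cO||\cP|\le1/4$. Then there are a set $\cA\subseteq\cO$ with
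\[
|\cA|\le 2\tau|\cO|/R+4R|\cP|
\]
and a list of at most $(\tau R+1)|\cP|$ pairs $(w,P)$, where $w$ is a distribution and $P\in\cP$, such that:
\begin{enumerate}
\item[(i)] for each listed pair $(w,P)$, every $y$ in the support of $w$ lies in $X$ and has $P(y)=P$ and $o(y)\in\cA$;
\item[(ii)] each $x\in X$ is covered by $w$ for some listed pair $(w,P(x))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $P\in\cP$ and $U\subseteq\cO$, let $X_P(U)=\{x\in X:P(x)=P,\ o(x)\in U\}$. For each $P$ we maintain a set $U_P\subseteq\cO$ of pending origins, initially $\cO$. We keep the invariant that (ii) holds for every $x$ with $o(x)\notin U_{P(x)}$. The set $\cA$ and the list start out empty.

We perform $\tau$ rounds. In a round, every origin receives an independent uniform number in $[R]$. Let $\cO_g$ be the set of origins that receive $g$. We add $\cO_1$ to $\cA$. Then, for each $P$ with $|U_P|\ge4R$, we define
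\[
G_g=X_P(U_P\cap\cO_g)\qquad(g\in[R]).
\]
For every $g$ with $G_1\covers G_g$, we remove the origins in $\cO_g$ from $U_P$. If this $G_g$ is nonempty, we also list a pair $(w,P)$ in which $w$ witnesses $G_1\covers G_g$. This preserves (i) and the invariant.

Condition on the earlier rounds, and fix $P$ with $|U_P|\ge4R$ at the start of a round. Let $z_g=|U_P\cap\cO_g|$ and $u=\E[z_g]=|U_P|/R\ge4$. Since $G_1\covers G_1$, the size of $U_P$ after the round is $\sum_{g\ge2}z_g\mathbf 1[G_1\not\covers G_g]$. Exchanging the numbers $1$ and $g$ does not change the distribution of the round, so
\[
\E\big[z_g\mathbf 1[G_1\not\covers G_g]\big]=\E\big[z_1\mathbf 1[G_g\not\covers G_1]\big].
\]
The two events here are disjoint by Proposition~\ref{prop:covers}. So each side is at most $\frac12\E[\max(z_1,z_g)]$. The difference $z_1-z_g$ has mean $0$ and variance $2u$, and therefore
\[
\E[\max(z_1,z_g)]=u+\tfrac12\E|z_1-z_g|\le u+\tfrac12\sqrt{2u}\le\tfrac32u.
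\]
Summing over $g\ge2$, the expected size of $U_P$ after the round is at most $\frac34Ru$, which is $3/4$ of its size before the round.

Let $\Phi$ be the sum of $|U_P|$ over all $P$ with $|U_P|\ge4R$. The sets $U_P$ only shrink, so after $\tau$ rounds we have $\E[\Phi]\le(3/4)^\tau|\cO||\cP|\le1/4$. We also have $\E|\cA|\le\tau|\cO|/R$. By Markov's inequality, with probability at least $1/4$ both $\Phi=0$ and $|\cA|\le2\tau|\cO|/R$ hold. Fix such an outcome.

Now $|U_P|<4R$ for every $P$. Add all the sets $U_P$ to $\cA$. For each $P$ with $X_P(U_P)\ne\emptyset$, list the pair $(w,P)$, where $w$ is given by Corollary~\ref{cor:lottery} for $X_P(U_P)$. Both (i) and (ii) now hold. Each group received at most $R$ pairs per round and at most one pair at the end.
\end{proof}

Our groups will be sets of colors, taken from a sparse family that meets every $s$-dimensional subcube.

\begin{lemma}[$\star$]
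\label{lem:hit}
There is a family $\cP$ of at most $4\cdot2^k/k^5$ subsets of $[k]$ with the following property. For all disjoint $H,F\subseteq[k]$ with $|F|=s$, some $P\in\cP$ satisfies $H\subseteq P\subseteq H\cup F$.
\end{lemma}

\paragraph{Our algorithm.}
Algorithm~\ref{alg:plan} builds a plan in phases $r=0,\dots,k$. Each active vertex carries a \emph{label}, which is a set of colors secured at it. In each phase an active vertex either \emph{retires}, because a test has caught it, or is \emph{promoted} with a new color, which is added to its label. We call the sources of size $8sL$ \emph{small} and those of size $8kL$ \emph{large}.

In phase $r$ we apply Lemma~\ref{lem:two} with $\cO=\{H\subseteq[k]:|H|=r\}$, the family $\cP$ of Lemma~\ref{lem:hit}, and
\[
R=k^2,\qquad \tau=5(k+1).
\]
This is allowed because $(4/3)^5>4$ and $|\cO||\cP|\le4^k$.

\begin{algorithm}[t]
\DontPrintSemicolon
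\small
\KwIn{A complete $k$-profile on $V$.}
\KwOut{A plan.}
Make every vertex active, with label $\emptyset$.\;
\For{$r=0,\dots,k$}{
  Set $X=\emptyset$. For each $H\subseteq[k]$ with $|H|=r$, let $V_H$ be the set of active vertices with label $H$.\;
  \ForEach{$H$ with $|H|=r$ and $V_H\ne\emptyset$}{
    Choose a distribution $w_H$ on $V_H$ that covers every vertex of $V_H$.\;
    Add the source $(w_H,8sL)$ and the test $(w_H,H)$.\label{line:small}\;
    \ForEach{$x\in V_H$}{
      \uIf{$(w_H,H)$ catches $x$}{Retire $x$.\;}
      \uElseIf{$w_H(N_i(x))\ge1/(8s)$ for some $i\notin H$}{Promote $x$ with one such color $i$.\label{line:promote1}\;}
      \Else{
        Choose a set $F(x)$ of $s$ colors $i\notin H$, each with $w_H(N_i(x))\ge1/(8k)$.\label{line:spread}\;
        Choose $P(x)\in\cP$ with $H\subseteq P(x)\subseteq H\cup F(x)$. Set $o(x)=H$ and add $x$ to $X$.\;
      }
    }
  }
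  Apply Lemma~\ref{lem:two} to $X$, obtaining a set $\cA$ and a list of pairs.\;
  For each $H\in\cA$ with $V_H\neq\emptyset$, add the source $(w_H,8kL)$.\label{line:fund}\;
  For each listed pair $(w,P)$, add the source $(w,8kL)$ and the test $(w,P)$.\label{line:large}\;
  \ForEach{$x\in X$}{
    Take a listed pair $(w,P(x))$ such that $w$ covers $x$.\;
    \eIf{$(w,P(x))$ catches $x$}{Retire $x$.\;}{Promote $x$ with a color $i\notin P(x)$ such that $w(N_i(x))\ge1/(4k)$.\label{line:promote2}\;}
  }
}
\caption{Building a plan.}
\label{alg:plan}
\end{algorithm}

\begin{lemma}
\label{lem:correct}
All choices in Algorithm~\ref{alg:plan} can be made. In the resulting plan, every test is sound and every vertex is caught by some test.
\end{lemma}
\begin{proof}
We use one observation twice. If $w$ covers $x$ and $(w,P)$ does not catch $x$, then
\begin{equation}
\label{eq:outside}
\sum_{i\notin P}w(N_i(x))>\frac12-\frac14=\frac14.
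\end{equation}
We show by induction that at the start of phase $r$, the label of every active vertex consists of $r$ colors secured at that vertex. This is trivial for $r=0$. Assume it for phase $r$, and note that a secured color remains secured when sources are added.

The distributions $w_H$ exist by Corollary~\ref{cor:lottery}. The test $(w_H,H)$ in line~\ref{line:small} is sound because $w_H$ is supported on $V_H$. A color gained in line~\ref{line:promote1} lies outside the label, and it is secured by the source $(w_H,8sL)$.

Suppose that $x$ reaches line~\ref{line:spread}. Apply~\eqref{eq:outside} to $(w_H,H)$. The colors $i\notin H$ with $w_H(N_i(x))<1/(8k)$ contribute at most $1/8$ to the sum. So the other colors outside $H$ contribute more than $1/8$. Each of them contributes less than $1/(8s)$, so there are more than $s$ of them. Hence $F(x)$ exists, and $P(x)$ exists by Lemma~\ref{lem:hit}.

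Now consider a test $(w,P)$ from line~\ref{line:large} and a vertex $y$ in the support of $w$. By Lemma~\ref{lem:two}(i), we have $o(y)\in\cA$ and $P=P(y)\subseteq o(y)\cup F(y)$. The colors of $o(y)$ are secured at $y$ by the induction hypothesis. The colors of $F(y)$ are secured at $y$ by the source $(w_{o(y)},8kL)$ from line~\ref{line:fund}. So the test is sound.

Each $x\in X$ has a covering pair by Lemma~\ref{lem:two}(ii). If that pair does not catch $x$, then~\eqref{eq:outside} provides the color $i$ required in line~\ref{line:promote2}. This color is secured at $x$ by the source $(w,8kL)$. It is new, because the label $o(x)$ is contained in $P(x)$.

Thus every active vertex either retires or gains exactly one secured color, which completes the induction. In phase $k$ the only label is $[k]$, and the test $(w_{[k]},[k])$ catches every vertex that $w_{[k]}$ covers. So every vertex retires.
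\end{proof}

\begin{lemma}
\label{lem:size}
The plan has at most $2^k$ small sources, $O(2^k/k)$ large sources, and at most $2^{k+1}$ tests.
\end{lemma}
\begin{proof}
Line~\ref{line:small} is executed at most once for each $H\subseteq[k]$. By Lemmas~\ref{lem:two} and~\ref{lem:hit}, the number of sources added in line~\ref{line:fund} over all phases is at most
\[
\sum_{r=0}^k\left(\frac{2\tau}{R}\binom kr+4R|\cP|\right)=\frac{10(k+1)}{k^2}\,2^k+4(k+1)k^2|\cP|=O(2^k/k).
\]
The number of pairs handled in line~\ref{line:large} over all phases is at most
\[
(k+1)(\tau R+1)|\cP|=O(k^4|\cP|)=O(2^k/k).
\]
So there are $2^k+O(2^k/k)$ tests at most, and this is below $2^{k+1}$ since $k$ is large.
\end{proof}

By Lemmas~\ref{lem:correct} and~\ref{lem:size}, the plan satisfies the hypotheses of Lemma~\ref{lem:round}. We obtain a dominating set of size at most
\[
2^k\cdot8sL+O(2^k/k)\cdot8kL+2^k=O(2^k\log^2k).
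\]
This proves our main theorem.

\Upper*

\begin{remark}
The proof gives a randomized algorithm whose expected running time is polynomial in $|V|$ and $2^k$. Each relation $A\covers B$ is decided, and witnessed, by a linear program. Each random choice succeeds with constant probability, and success can be checked within the same time bound. The sets $Z_{tj}$ in Lemma~\ref{lem:round} can be found by sampling from $w_j$ again until $g_{tj}\le a_{tj}/(8k)$.
\end{remark}

\section{Forcing a Large Dominating Set: A Lower Bound}
\label{sec:lower}

We describe the construction in Section~\ref{sec:overview} and verify it in Section~\ref{sec:proof}.

\subsection{A High-Level Overview}
\label{sec:overview}

Let $m=2^{k-2}$. Our tournament consists of blocks $V_1,\dots,V_m$ and has three kinds of arcs.
\begin{itemize}
\item \emph{Inner arcs} make each block a transitive tournament. They use color $k$.
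\item \emph{Backward arcs} lead from each vertex to a small set of vertices in earlier blocks. They use color $k-1$.
\item \emph{Forward arcs} join all remaining pairs, from the earlier block to the later one. They use the colors $1,\dots,k-2$.
\end{itemize}
For every small set of earlier vertices, a block contains many vertices that beat all of that set. Since backward arcs are scarce, a small set of later vertices cannot beat all of these. So a small dominating set has to meet every block.

\paragraph{The blocks.}
Define $\beta_1=0$ and $\beta_b=m(\beta_{b-1}+1)$ for $2\le b\le m$. Let $\beta=\beta_m$ and $q=m\beta+1$. Write $V_{<b}=V_1\cup\dots\cup V_{b-1}$. For $b=1,\dots,m$ in turn, let
\[
V_b=\{(b,Y,\ell):Y\subseteq V_{<b},\ |Y|\le m,\ \ell\in[q]\}.
\]
The \emph{shadow} of a vertex $x=(b,Y,\ell)$ is the subset of $V_{<b}$ given by
\[
B(x)=Y\cup\bigcup_{y\in Y}B(y).
\]

\paragraph{The arcs.}
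List the subsets of $[k-2]$ as $S_1,\dots,S_m$ in order of nondecreasing size. For $a<b$ we have $S_b\not\subseteq S_a$, so we can fix a color $c(a,b)\in S_b\setminus S_a$. Order each block linearly, and direct its inner arcs from larger to smaller vertices, in color $k$. For $y\in V_a$ and $x\in V_b$ with $a<b$, there are two cases.
\begin{itemize}
\item If $y\in B(x)$, add the backward arc from $x$ to $y$, in color $k-1$.
\item Otherwise, add the forward arc from $y$ to $x$, in color $c(a,b)$.
\end{itemize}
Every pair of distinct vertices receives exactly one arc, so the result is a tournament.

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{sec:proof}

We need two properties of shadows.

\begin{lemma}[$\star$]
\label{lem:shadow}
Every vertex $x$ satisfies $|B(x)|\le\beta$. Moreover, if $y\in B(x)$, then $B(y)\subseteq B(x)$.
\end{lemma}

\begin{lemma}
\label{lem:transitive}
Each of the $k$ color classes is transitive.
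\end{lemma}
\begin{proof}
Color $k$ is a disjoint union of linear orders. Color $k-1$ is transitive by Lemma~\ref{lem:shadow}. Let $i\le k-2$. An arc of color $i$ can enter $V_b$ only if $i\in S_b$, and it can leave $V_b$ only if $i\notin S_b$. So color $i$ has no directed path of length two, and it is vacuously transitive.
\end{proof}

\begin{lemma}
\label{lem:large}
No set of fewer than $m$ vertices is dominating.
\end{lemma}
\begin{proof}
Let $|D|<m$. Then $D$ misses some block $V_b$. Let $Y=D\cap V_{<b}$. By Lemma~\ref{lem:shadow}, the shadows of the vertices of $D$ contain at most $m\beta<q$ vertices in total. So for some $\ell\in[q]$, the vertex $x=(b,Y,\ell)$ lies in none of these shadows.

Consider any $d\in D$. If $d$ is in an earlier block than $x$, then $d\in Y\subseteq B(x)$, so there is a backward arc from $x$ to $d$. If $d$ is in a later block, then $x\notin B(d)$, so there is a forward arc from $x$ to $d$. Hence $x\notin D$, and no vertex of $D$ beats $x$.
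\end{proof}

The largest vertices of the $m$ blocks form a dominating set. Together with Lemmas~\ref{lem:transitive} and~\ref{lem:large}, this gives the theorem.

\Lower*

\section{Concluding Remarks}

We have shown that the Erd\H{o}s--Sands--Sauer--Woodrow function is $2^{k+O(\log\log k)}$, both for arbitrary colorings and for transitive ones. A factor of $O(\log^2k)$ remains between our bounds. One logarithm comes from securing up to $k$ colors at a vertex simultaneously. The other comes from the threshold $s$ at which a vertex is moved to a group. We suspect that $f(k)=\Theta(2^k)$, but we have not proved this.

Our upper bound is asymptotic and says nothing about whether $f(3)=3$, a question already raised in~\cite{SSW82}. It also uses completeness in an essential way. For profiles that need not be complete, Sands, Sauer, and Woodrow asked whether some dominating set is a union of boundedly many independent sets (see~\cite{BLT19}). It would be interesting to know whether a two-sample argument can help there.

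\clearpage
\appendix
\begin{center}
{\huge Appendix}
\end{center}

\section{Missing Proofs from Sections~\ref{sec:upper} and~\ref{sec:lower}}

\subsection*{Proof of Lemma~\ref{lem:hit}}

\begin{proof}
Put each subset of $[k]$ into $\cP$ independently with probability $\rho=2k/2^s$. Since $2^s\ge k^6$, we have $\rho\le2/k^5\le1$. For a fixed pair $(H,F)$, there are $2^s$ sets $P$ with $H\subseteq P\subseteq H\cup F$. All of them are missed with probability $(1-\rho)^{2^s}\le e^{-2k}$. There are at most $3^k$ pairs $(H,F)$, so some pair fails with probability at most $(3/e^2)^k<1/2$. By Markov's inequality, $|\cP|>2\rho2^k$ with probability at most $1/2$. Hence some outcome has the required property and satisfies $|\cP|\le2\rho2^k\le4\cdot2^k/k^5$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:shadow}}

\begin{proof}
We show by induction on $b$ that every $x=(b,Y,\ell)$ satisfies $|B(x)|\le\beta_b$ and the second assertion. For $b=1$ the shadow is empty. Let $b\ge2$. The sequence $(\beta_b)$ is increasing, so
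\[
|B(x)|\le|Y|\,(1+\beta_{b-1})\le\beta_b\le\beta.
\]
Now let $y\in B(x)$. If $y\in Y$, then $B(y)\subseteq B(x)$ by definition. Otherwise $y\in B(y')$ for some $y'\in Y$. The induction hypothesis for $y'$ then gives $B(y)\subseteq B(y')\subseteq B(x)$.
\end{proof}

\end{document}
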